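\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[superscript,nosort]{cite}

\makeatletter
\renewcommand\@biblabel[1]{$^{#1}$}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\hspace{0.5em}}
\makeatother

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
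\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Stovicek}{\v{S}\v{t}ov\'{\i}\v{c}ek}

\begin{document}

\title{A short proof of the resolvent formula for the Pauli operator
  with two Aharonov-Bohm solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent Geyler and \Stovicek{} found the boundary conditions, the
  deficiency subspaces and the resolvent for the planar Pauli operator
  with two Aharonov-Bohm vortices. We give a short self-contained proof
  of their results. The sum of two consecutive terms of their series is
  shown to be an exact superposition of regular one-vortex solutions.
  This identity replaces the verification of the matching conditions and
  the asymptotic analysis at the vortices. The spinless Green function
  is not needed.
\end{abstract}

\section{Introduction}

This paper aims at a simple proof of the results of Geyler and
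\Stovicek\cite{GS} on a planar spin-1/2 particle in the field of two
Aharonov-Bohm (AB) fluxes\cite{AB}. Each flux sits at a single point,
called a vortex. The components $H^{\pm}$ of the Pauli operator are given
by the Aharonov-Casher quadratic forms\cite{AC} on their maximal domains.
Like the spinless Hamiltonian $H$, they extend the magnetic Laplacian $X$
defined on test functions supported away from the vortices.

There are three assertions to prove. The first describes $H^{\pm}$ by
boundary conditions at the vortices (Proposition~\ref{prop:BC}). The
second says that $X$ has deficiency indices $(4,4)$ and that four explicit
series form a basis in each deficiency subspace
(Proposition~\ref{prop:basis}). The third and principal one is Krein's
formula for the resolvent of $H^{\pm}$, with explicit coefficients
(Theorem~\ref{thm:Krein}).

The proof in Ref.~\citen{GS} relies on the classification of the
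one-vortex extensions\cite{DS,AT} and on the spinless two-vortex Green
function\cite{S89}. The series are checked along two cuts, and their
behavior at the vortices is extracted from a uniform asymptotic expansion
of a diffraction integral. We use none of these steps. Instead we write
the terms of the series as superpositions of evanescent plane waves. Two
consecutive terms then add up to a superposition of regular one-vortex
solutions in a whole sector containing a vortex and its cut
(Lemma~\ref{lem:pair}). The matching conditions and all Fourier-Bessel
coefficients can be read off from this identity. The boundary conditions
come from shifting an index in a Fourier-Bessel series, and Krein's
formula from a Wronskian and a $2\times2$ linear system. Apart from
textbook operator theory and elliptic regularity, we quote only classical
formulae for special functions.

Several ingredients are due to others. The series and the idea of pairing
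consecutive terms come from Refs.~\citen{GS} and \citen{S89}; in
Ref.~\citen{GS} the pairs are evaluated on the cuts and at the vortices.
Lemma~\ref{lem:one} is the known formula for the one-vortex
propagator\cite{S89}, continued to complex angles. Relation
(\ref{eq:DomPauli}) rests on the fact, noted in Ref.~\citen{GSzero}, that
both minimal Aharonov-Casher forms define $H$. Plane-wave superpositions
and the calculus of local Fourier-Bessel coefficients are standard in the
theory of Sato, Miwa and Jimbo\cite{SMJ}. Bogomolny\cite{Bogomolny}
applied such a calculus to scattering on two vortices.

Among later works, Correggi and Fermi\cite{CF} classify the selfadjoint
extensions for any finite number of vortices. Their Krein formula is
expressed through traces of the Friedrichs resolvent rather than through
explicit series. Persson\cite{Persson} compares different Pauli
extensions, and the one-vortex Pauli resolvent is treated in
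Refs.~\citen{BCF} and \citen{FK}. For the explicit two-vortex formula we
know of no earlier proof other than the original one.

Section~\ref{sec:prelim} fixes the notation and treats one vortex. The
Pauli Hamiltonian is defined in Section~\ref{sec:Pauli}, and its boundary
conditions are found in Section~\ref{sec:local}. The deficiency subspaces
and the resolvent are the subject of Sections~\ref{sec:deficiency} and
\ref{sec:Krein}.

\section{Preliminaries. The spinless Hamiltonian and diffraction on one
  vortex}\label{sec:prelim}

Let the vortices be $a=(0,0)$ and $b=(\rho,0)$, $\rho>0$, with fluxes
$\sigma_a=\alpha$ and $\sigma_b=\beta$ in $(0,1)$. The letters $u,v$
denote vortices, $u'$ is the vortex other than $u$, and
$\Pi=\R^2\setminus\{a,b\}$. Off the cuts $L_a=(-\infty,0)\times\{0\}$ and
$L_b=(\rho,\infty)\times\{0\}$ we use the polar coordinates
\begin{equation}
  x_1+\ii x_2=r_a\ee^{\ii\theta_a}=\rho-r_b\ee^{\ii\theta_b},
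  \qquad |\theta_a|,|\theta_b|<\pi .
  \label{eq:polar}
\end{equation}
Throughout, $z\in\C\setminus[0,\infty)$ and $\kappa=\sqrt{-z}$,
$\Re\kappa>0$. Scalar products in $L^2=L^2(\R^2)$ are linear in the second
argument. Integrals without limits extend over $\R$.

We remove the vector potential $A=-\alpha\dd\theta_a-\beta\dd\theta_b$ by
multiplying wave functions by
$U=\exp(\ii\alpha\theta_a+\ii\beta\theta_b)$. Accordingly, a wave function
$\psi$ is called \emph{smooth} if $U^{-1}\psi\in C^\infty(\Pi)$, the space
of test functions is $\DD=UC_c^\infty(\Pi)$, and $\nabla\psi$ means
$U(\nabla-\ii A)U^{-1}\psi$, taken weakly on $\Pi$. This is the ordinary
gradient off the cuts, and also across a cut after $\psi$ has been
multiplied on one side by a constant phase. Thus weak solutions of
$(\Delta+z)\psi=f$, $f\in\DD$, are smooth, and the equation includes the
matching conditions on the cuts. Near a vortex $u$ we expand wave
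functions in the orthogonal basis $\ee^{\ii\mu\theta_u}$,
$\mu\in\sigma_u+\Z$, with the coefficients
\[
  \psi^{u,\mu}(r_u)=\frac1{2\pi}\int_{-\pi}^{\pi}
  \psi\,\ee^{-\ii\mu\theta_u}\dd\theta_u .
\]

Let $X=-\Delta$ on $\DD$, so that
$\Dom X^*=\{\psi\in L^2:\Delta\psi\in L^2\}$, and put
$\NN(z)=\Ker(X^*-z)$. Let $\QQ$ be the closure of $\DD$ in the norm
$(\|\psi\|^2+\|\nabla\psi\|^2)^{1/2}$. The spinless Hamiltonian $H\ge0$ is
the Friedrichs extension of $X$, that is, $\Dom H=\QQ\cap\Dom X^*$. (In
Ref.~\citen{GS}, $X$ is the restriction of $H$ to functions vanishing near
the vortices. By truncation at infinity and mollification, it has the same
closure.)

We recall the following formulae\cite{DLMF}, in which $\Re\xi>0$:
\begin{gather}
  I_\lambda(\xi)=\sum_{n\ge0}
  \frac{(\xi/2)^{\lambda+2n}}{n!\,\Gamma(\lambda+n+1)},\qquad
  I_\lambda'(\xi)\mp\frac{\lambda}{\xi}I_\lambda(\xi)=I_{\lambda\pm1}(\xi),
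  \label{eq:I}\\
  K_\lambda=\frac{\pi\,(I_{-\lambda}-I_\lambda)}{2\sin\pi\lambda}\quad
  (\lambda\notin\Z),\qquad
  K_\lambda(\xi)I_\lambda'(\xi)-K_\lambda'(\xi)I_\lambda(\xi)=\frac1\xi,
  \label{eq:KI}\\
  K_\lambda(\xi)=K_{-\lambda}(\xi)
  =\frac12\int\ee^{-\xi\cosh t+\lambda t}\dd t,
  \label{eq:K}\\
  I_\lambda(\xi)=\frac1\pi\int_0^\pi\ee^{\xi\cos\theta}\cos\lambda\theta
  \dd\theta-\frac{\sin\pi\lambda}{\pi}\int_0^\infty
  \ee^{-\xi\cosh t-\lambda t}\dd t .
  \label{eq:Schlafli}
\end{gather}
Diffraction on the vortex $u$ is governed by the function
\begin{equation}
  p_u(w)=\frac{\sin\pi\sigma_u}{\pi}\,\frac{\ee^{\sigma_uw}}{1+\ee^{w}}
  =\frac12\int\frac{\sin(\pi\sigma_u)\,\ee^{-\ii\tau w}}
  {\pi\sin\pi(\sigma_u+\ii\tau)}\dd\tau,\qquad|\Im w|<\pi .
  \label{eq:p}
\end{equation}
The second equality is the Fourier inversion of Euler's beta integral. In
particular, $p_u$ is a bounded probability density on $\R$. Since
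$|1+\ee^{t+\ii\theta}|^2=4\ee^t(\sinh^2\frac t2+\cos^2\frac\theta2)$, we
have
\[
  m_u(\theta):=\int|p_u(t+\ii\theta)|\dd t
  \le C\big(1+|\log\cos\tfrac\theta2|\big),
\]
and so $m_u\in L^2(-\pi,\pi)$.

\begin{lem}\label{lem:one}
  If $\Re\xi>0$ and $|\Im w|<\pi$ then
  \[
    \ee^{\xi\cosh w}-\int\ee^{-\xi\cosh t}\,p_u(w-t)\dd t
    =\sum_{\mu\in\sigma_u+\Z}I_{|\mu|}(\xi)\,\ee^{\mu w}.
  \]
\end{lem}

\begin{proof}
  By (\ref{eq:I}) the series converges locally uniformly in $(\xi,w)$.
  Both sides are holomorphic in $w$, so we may take $w=\ii\theta$,
  $|\theta|<\pi$. For $t\ne0$ the geometric series gives
  \[
    p_u(\ii\theta-t)=\sum_{\mu\in\sigma_u+\Z,\ \mu t>0}
    \frac{\sin\pi|\mu|}{\pi}\,\ee^{-|\mu t|}\,\ee^{\ii\mu\theta}.
  \]
  By Fubini's theorem and (\ref{eq:Schlafli}), the coefficient of
  $\ee^{\ii\mu\theta}$ on the left-hand side is therefore
  $I_{|\mu|}(\xi)$.
\end{proof}

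For $s\in\R$ put
\begin{align*}
  E_u(s;x)&=\sum_{\mu\in\sigma_u+\Z}I_{|\mu|}(\kappa r_u)\,
  \ee^{\mu(s+\ii\theta_u)},\\
  D_u(s;x)&=\int\ee^{-\kappa r_u\cosh t}\,p_u(s+\ii\theta_u-t)\dd t .
\end{align*}
Then
\begin{equation}
  E_u(s;x)=\ee^{\kappa r_u\cosh(s+\ii\theta_u)}-D_u(s;x),\qquad
  |D_u(s;x)|\le m_u(\theta_u)\,\ee^{-r_u\Re\kappa}.
  \label{eq:ED}
\end{equation}
The function $E_u(s;\cdot)$ solves $(\Delta+z)\psi=0$ in
$\Pi\setminus L_{u'}$, the cut $L_u$ included, because each term of its
series does. The exponential in (\ref{eq:ED}) is a plane wave solving the
same equation off the cuts. Hence $D_u(s;\cdot)$ is a solution off the
cuts as well.

\section{The Pauli Hamiltonian and the boundary functionals}
\label{sec:Pauli}

Let $P_\pm=\partial_{x_1}\pm\ii\partial_{x_2}$, with the maximal domain
$\{\psi\in L^2:P_\pm\psi\in L^2\}$. The Aharonov-Casher forms are
$\|P_\pm\psi\|^2$, and the associated selfadjoint operators are
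$H^\pm=P_\pm^*P_\pm\ge0$. By the definition of a weak derivative, $P_\pm$
is the adjoint of $-P_\mp|_{\DD}$. So $P_\pm^*$ is the closure of
$-P_\mp|_{\DD}$. Its domain is $\QQ$, since
$\|P_\mp\phi\|^2=\langle\phi,-\Delta\phi\rangle=\|\nabla\phi\|^2$ for
$\phi\in\DD$. Consequently $H^\pm\subset X^*$ and
\begin{equation}
  \Dom H^\pm=\{\psi\in L^2:P_\pm\psi\in\QQ\}.
  \label{eq:DomPauli}
\end{equation}

The boundary conditions will involve the four modes $j=(u,\nu)$ with
$|\nu|<1$. They form the set $J=J_+\cup J_-$, where
\[
  J_+=\{(a,\alpha-1),(b,\beta-1)\},\qquad J_-=\{(a,\alpha),(b,\beta)\}.
\]

\begin{lem}\label{lem:Phi}
  For $j=(u,\nu)\in J$ there are linear functionals $\Phi_1^j$, $\Phi_2^j$
  on $\Dom X^*$, continuous in the graph norm, such that
  \[
    \psi^{u,\nu}(r)=\Phi_1^j(\psi)\,r^{-|\nu|}+\Phi_2^j(\psi)\,r^{|\nu|}
    +O(r)\quad\text{for }r\downarrow0 .
  \]
\end{lem}

\begin{proof}
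  The functions $f=\psi^{u,\nu}$ and $g=(\Delta\psi)^{u,\nu}$ lie in
  $L^2((0,\rho/2),r\dd r)$, depend continuously on $\psi$, and satisfy
  $f''+r^{-1}f'-\nu^2r^{-2}f=g$. One solution of this equation is
  \[
    f_0(r)=\frac1{2\nu}\int_0^r\big((r/t)^{\nu}-(t/r)^{\nu}\big)\,
    g(t)\,t\dd t,
  \]
  and $|f_0(r)|\le Cr\|g\|$ by the Schwarz inequality. Thus $f-f_0$ lies
  in the span of $r^{\pm|\nu|}$ and depends continuously on $\psi$.
\end{proof}

\section{Behavior of solutions near a vortex}\label{sec:local}

Let $\FF$ be the space of smooth $\psi$ which are square integrable
outside a bounded set and satisfy $(\Delta+z)\psi\in\DD$. Nothing is
assumed about their growth at the vortices. Note that
$\NN(z)\subset\FF\cap L^2\subset\Dom X^*$. For $\psi\in\FF$ and small $r$
the Fourier coefficients solve the modified Bessel equation, and so
\begin{equation}
  \psi^{u,\mu}(r)=c_{u,\mu}(\psi)\,I_{-|\mu|}(\kappa r)
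  +d_{u,\mu}(\psi)\,I_{|\mu|}(\kappa r).
  \label{eq:cd}
\end{equation}
If $\psi\in\FF\cap L^2$ then $c_{u,\mu}(\psi)=0$ for $|\mu|>1$, since
$r^{-|\mu|}$ is not square integrable near the vortex. By (\ref{eq:I}),
the functionals $c_j$ and $d_j$, $j\in J$, are nonzero multiples of
$\Phi_1^j$ and $\Phi_2^j$, respectively, on $\FF\cap L^2$.

\begin{lem}\label{lem:local}
  The space $\FF$ is invariant under $P_\pm$. A function $\psi\in\FF$
  belongs to $\QQ$ if and only if $c_{u,\mu}(\psi)=0$ for all $u$ and
  $\mu$.
\end{lem}

\begin{proof}
  First we show that a smooth $\phi\in\Dom X^*$ which is bounded near the
  vortices lies in $\QQ$. Choose $\chi_n\in C_c^\infty(\Pi)$ with
  $0\le\chi_n\le1$ and $\chi_n\to1$, such that $\nabla\chi_n$ is $O(n)$ on
  the disks $r_u\le1/n$ and $O(1)$ elsewhere. Integration by parts gives
  \[
    \|\nabla(\chi_n\phi)\|^2=\Re\langle\chi_n^2\phi,-\Delta\phi\rangle
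    +\|\phi\nabla\chi_n\|^2=O(1).
  \]
  So $\chi_n\phi$ is bounded in the Hilbert space $\QQ$ and tends to
  $\phi$ in $L^2$. Hence $\phi\in\QQ$.

  Let $\psi\in\FF$. The above applies to $\psi$ multiplied by a cutoff
  equal to $0$ near the vortices and to $1$ near infinity. Thus
  $\nabla\psi$ is square integrable near infinity, and $P_\pm\psi\in\FF$.

  If $\psi\in\QQ$ then $r_u^{-1}\partial_{\theta_u}\psi\in L^2$, which
  forces $c_{u,\mu}(\psi)=0$ because $\mu\ne0$. Conversely, let all
  $c_{u,\mu}(\psi)$ vanish. For $\lambda>0$ and $|\xi|\le1$ the ratio of
  $I_\lambda(\xi)$ to the first term of its series differs from $1$ by at
  most $\ee^{1/4}-1<1/3$. Hence for a small fixed $R$ and $r\le R$,
  \[
    |\psi^{u,\mu}(r)|\le2\,(r/R)^{|\mu|}\,|\psi^{u,\mu}(R)|
    \le C\,(r/R)^{|\mu|}.
  \]
  Summing over $\mu$ we see that $\psi$ is bounded near the vortices.
  Therefore $\psi\in\Dom X^*$ and $\psi\in\QQ$.
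\end{proof}

\begin{prop}\label{prop:BC}
  The operators $H$ and $H^\pm$ are the restrictions of $X^*$ given by the
  boundary conditions
  \begin{align}
    H:&\quad\Phi_1^j=0\ \text{ for }j\in J,\label{eq:BC0}\\
    H^\pm:&\quad\Phi_2^j=0\ \text{ for }j\in J_\pm,\qquad
    \Phi_1^j=0\ \text{ for }j\in J_\mp.\label{eq:BC}
  \end{align}
\end{prop}

\begin{proof}
  Suppose first that $\psi\in\FF\cap L^2$. By Lemma~\ref{lem:local},
  $\psi\in\Dom H$ is equivalent to (\ref{eq:BC0}). The expansion of $\psi$
  at a vortex $u$ with flux $\sigma$ consists of two families of terms,
  \[
    I_{\mu}(\kappa r)\,\ee^{\ii\mu\theta}\quad(\mu\ge\sigma-1),\qquad
    I_{-\mu}(\kappa r)\,\ee^{\ii\mu\theta}\quad(\mu\le\sigma).
  \]
  We have $P_\pm=\epsilon_u\ee^{\pm\ii\theta}
  (\partial_r\pm\ii r^{-1}\partial_\theta)$, where $\epsilon_a=1$ and
  $\epsilon_b=-1$. By (\ref{eq:I}), $P_\pm$ replaces $\mu$ by $\mu\pm1$ in
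  either family and multiplies the term by $\epsilon_u\kappa$. So $P_+$
  produces a Bessel function of negative order from exactly two terms,
  those with $\mu=\sigma-1$ and $\mu=\sigma$ in the second family. Their
  coefficients are $d_{u,\sigma-1}$ and $c_{u,\sigma}$. Likewise, $P_-$
  does so from the terms with $\mu=\sigma-1$ and $\mu=\sigma$ in the first
  family, whose coefficients are $c_{u,\sigma-1}$ and $d_{u,\sigma}$. By
  (\ref{eq:DomPauli}) and Lemma~\ref{lem:local}, $\psi\in\Dom H^\pm$ is
  equivalent to (\ref{eq:BC}).

  Now let $B$ be any of the three operators. Its boundary conditions hold
  on the core $(B-z)^{-1}\DD\subset\FF\cap L^2$, hence on $\Dom B$ by
  Lemma~\ref{lem:Phi}. Conversely, if $\psi\in\Dom X^*$ satisfies them,
  then so does $\psi-(B-z)^{-1}(X^*-z)\psi\in\NN(z)$. This function lies
  in $\Dom B$ by the first part of the proof, and thus $\psi\in\Dom B$.
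\end{proof}

\begin{rem*}
  In Section~III of Ref.~\citen{GS} the functionals are defined through
  $U^{-1}\psi$. This leads to the same conditions. Indeed, at $a$ it
  amounts to multiplying $\psi$ by
  $\ee^{-\ii\beta\theta_b}=1+\ii\beta\rho^{-1}r_a\sin\theta_a+O(r_a^2)$.
  Any $\psi\in\Dom X^*=\NN(z)+\Dom H$ differs from its two singular terms
  at $a$ by $O(|\log r_a|^{1/2})$ in $L^2(\mathrm{d}\theta_a)$. (For
  $\NN(z)$ use the last estimate in the proof of Lemma~\ref{lem:local},
  and for $\Dom H$ apply the Schwarz inequality to $\partial_r\psi$.) So
  the factor leaves both $\Phi_1^{a,\nu}$ unchanged, adds a multiple of
  $\Phi_1^{a,\alpha}$ to $\Phi_2^{a,\alpha-1}$, and adds a multiple of
  $\Phi_1^{a,\alpha-1}$ to $\Phi_2^{a,\alpha}$. The same holds at $b$.
\end{rem*}

\section{A basis in the deficiency subspaces}\label{sec:deficiency}

Fix $j=(u,\nu)\in J$ and let $u_0=u$, $u_1=u'$, $u_2=u,\dots$ be the
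alternating sequence of vortices. For $n\ge1$, $s\in\R$ and $|\Im w|<\pi$
define recursively
\begin{gather*}
  F_0(w)=\tfrac12\,\ee^{-\nu w},\\
  g_n(s)=\ee^{-\kappa\rho\cosh s}F_{n-1}(s),\qquad
  F_n(w)=\int p_{u_n}(s-w)\,g_n(s)\dd s .
\end{gather*}
Since $p_a$ and $p_b$ are probability densities,
$\|g_{n+1}\|_{L^1}\le q\|g_n\|_{L^1}$ with $q=\ee^{-\rho\Re\kappa}<1$.
Since they are bounded, it follows that
\begin{equation}
  |g_n(s)|\le Cq^n\,\ee^{|s|}\,\big|\ee^{-\kappa\rho\cosh s}\big| .
  \label{eq:gn}
\end{equation}
For $n\ge1$, $F_n$ is holomorphic, and bounded on each closed substrip of
$|\Im w|<\pi$. Set
\begin{equation}
  \psi_{j,z}=\sum_{n\ge0}S_n,\qquad
  S_n(x)=(-1)^n\int\ee^{-\kappa r_{u_n}\cosh t}\,
  F_n(t-\ii\theta_{u_n})\dd t .
  \label{eq:psi}
\end{equation}
By (\ref{eq:K}) and Fubini's theorem,
\begin{equation}
  S_0=K_\nu(\kappa r_u)\,\ee^{\ii\nu\theta_u},\qquad
  S_n=(-1)^n\int g_n(s)\,D_{u_n}(s;\cdot)\dd s\quad(n\ge1).
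  \label{eq:Sn}
\end{equation}
Here $S_0\in L^2$ because $|\nu|<1$. By (\ref{eq:ED}) and (\ref{eq:gn})
the series converges geometrically, both in $L^2$ and pointwise off the
cuts. Its sum solves $(\Delta+z)\psi=0$ off the cuts, as $S_0$ and all
$D_v(s;\cdot)$ do.

It remains to examine the cuts and the vortices. The open set
\[
  \Omega_v=\{x\in\Pi:|\theta_{v'}|<\pi/2-|\arg\kappa|\}
\]
is a sector with apex $v'$, punctured at $v$. It contains $L_v$ and all
small circles around $v$, and it does not meet $L_{v'}$. For
$x\in\Omega_v$, $t\in\R$ and $|\theta|\le|\theta_{v'}|$ we have
\begin{equation}
  \Re\big(\kappa r_{v'}\cosh(t+\ii\theta)\big)\ge\eta(x)\cosh t,
  \label{eq:sector}
\end{equation}
where $\eta(x)=|\kappa|\,r_{v'}\cos(|\theta_{v'}|+|\arg\kappa|)>0$.
Moreover, (\ref{eq:polar}) and its complex conjugate give
\begin{equation}
  r_a\cosh(t+\ii\theta_a)+r_b\cosh(t+\ii\theta_b)=\rho\cosh t .
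  \label{eq:translate}
\end{equation}

\begin{lem}\label{lem:pair}
  If $n\ge1$, $v=u_n$ and $x\in\Omega_v\setminus L_v$ then
  \[
    S_{n-1}(x)+S_n(x)=(-1)^{n-1}\int g_n(s)\,E_v(s;x)\dd s .
  \]
\end{lem}

\begin{proof}
  We have $u_{n-1}=v'$. By (\ref{eq:sector}) we may move the contour in
  the definition of $S_{n-1}$ to $\R+\ii\theta_{v'}$. Then
  (\ref{eq:translate}) yields
  \begin{align*}
    (-1)^{n-1}S_{n-1}(x)
    &=\int\ee^{-\kappa r_{v'}\cosh(s+\ii\theta_{v'})}F_{n-1}(s)\dd s\\
    &=\int g_n(s)\,\ee^{\kappa r_v\cosh(s+\ii\theta_v)}\dd s .
  \end{align*}
  Now use (\ref{eq:Sn}) for $S_n$, and (\ref{eq:ED}).
\end{proof}

For $k=(v,\mu)\in J$ define
\begin{equation}
  T_{kj}(z)=\gamma_u\delta_{kj}
  +\sum_{n\ge1,\ u_n=v}(-1)^n\int g_n(s)\,\ee^{\mu s}\dd s,
  \qquad\gamma_u=\frac{\pi}{2\sin\pi\sigma_u}.
  \label{eq:T}
\end{equation}
This series converges geometrically by (\ref{eq:gn}).

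\begin{prop}\label{prop:basis}
  The four functions $\psi_{j,z}$, $j=(u,\nu)\in J$, form a basis in
  $\NN(z)$. For all $k\in J$,
  \begin{equation}
    c_k(\psi_{j,z})=\gamma_u\delta_{kj},\qquad
    d_k(\psi_{j,z})=-T_{kj}(z).
    \label{eq:data}
  \end{equation}
\end{prop}

\begin{proof}
  Group the terms of (\ref{eq:psi}) in pairs according to
  Lemma~\ref{lem:pair}. In $\Omega_v$ we get
  \[
    \psi_{j,z}=\delta_{uv}S_0+\int h_v(s)\,E_v(s;\cdot)\dd s,\qquad
    h_v=\sum_{n\ge1,\ u_n=v}(-1)^{n-1}g_n .
  \]
  By (\ref{eq:ED}), (\ref{eq:gn}), (\ref{eq:sector}) and
  (\ref{eq:translate}),
  \[
    |h_v(s)E_v(s;x)|\le C\ee^{|s|}\big(\ee^{-\eta(x)\cosh s}
    +m_v(\theta_v)\,\ee^{-\rho\Re\kappa\cosh s}\big).
  \]
  So the integration in $s$ commutes with integration over compact subsets
  of $\Omega_v$ and over small circles around $v$. The first fact shows
  that $\psi_{j,z}$, like $\delta_{uv}S_0$ and $E_v(s;\cdot)$, solves
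  $(\Delta+z)\psi=0$ weakly in $\Omega_v$. Since $\Omega_a$ and $\Omega_b$
  cover the cuts, $\psi_{j,z}\in\NN(z)$. The second fact gives, for small
  $r$ and every $\mu\in\sigma_v+\Z$,
  \begin{equation}
    \psi_{j,z}^{v,\mu}(r)=\delta_{uv}\delta_{\mu\nu}K_\nu(\kappa r)
    +I_{|\mu|}(\kappa r)\int h_v(s)\,\ee^{\mu s}\dd s .
    \label{eq:modes}
  \end{equation}
  As $K_\nu=\gamma_u(I_{-|\nu|}-I_{|\nu|})$, this proves (\ref{eq:data}).

  The map $\psi\mapsto(c_k(\psi))_{k\in J}$ from $\NN(z)$ to $\C^4$ is
  injective, because its kernel is $\NN(z)\cap\Dom H=\{0\}$. By
  (\ref{eq:data}) it sends the four functions to a basis of $\C^4$.
\end{proof}

Let us identify these objects with those of Ref.~\citen{GS}. For $n\ge1$
and $\tau\in\R^n$ put
\[
  W_n(\tau)=K_{-\ii\tau_1-\nu}(\kappa\rho)
  \prod_{l=1}^{n-1}K_{\ii(\tau_l-\tau_{l+1})}(\kappa\rho)
  \prod_{l=1}^{n}\frac{\sin\pi\sigma_{u_l}}
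  {\pi\sin\pi(\sigma_{u_l}+\ii\tau_l)} .
\]
Insert the Fourier integral (\ref{eq:p}) into the recursion and integrate
in $s$ by (\ref{eq:K}). Induction gives
$F_n(w)=\frac12\int_{\R^n}\ee^{\ii\tau_nw}\,W_n(\tau)\dd^n\tau$. All
integrals converge absolutely, since the Macdonald factors are bounded and
the others are $O(\ee^{-\pi|\tau_l|})$. Using (\ref{eq:K}) once more, we
obtain
\begin{align}
  S_n(x)&=(-1)^n\int_{\R^n}K_{\ii\tau_n}(\kappa r_{u_n})\,
  \ee^{\theta_{u_n}\tau_n}\,W_n(\tau)\dd^n\tau,\label{eq:SnK}\\
  \int g_1(s)\,\ee^{\mu s}\dd s&=K_{\mu-\nu}(\kappa\rho),\label{eq:G1}\\
  \int g_{n+1}(s)\,\ee^{\mu s}\dd s
  &=\int_{\R^n}K_{\ii\tau_n+\mu}(\kappa\rho)\,W_n(\tau)\dd^n\tau .
  \label{eq:Gn}
\end{align}
By (\ref{eq:SnK}), $\psi_{j,z}$ is term by term the function
$\psi_{u,\nu,z}$ of Ref.~\citen{GS}. By (\ref{eq:G1}) and (\ref{eq:Gn}),
the series denoted there by $\TT$ and $\sS$ are
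\[
  \TT_{\mu,\nu}(\alpha,\beta;z)=T_{(a,\mu),(a,\nu)}(z),\qquad
  \sS_{\mu,\nu}(\alpha,\beta;z)=-T_{(b,\mu),(a,\nu)}(z),
\]
and the same with $(a,\alpha)$ and $(b,\beta)$ interchanged. Reversing the
order of the variables in (\ref{eq:Gn}) shows that $T_{kj}=T_{jk}$.

\section{Krein's formula for the Pauli Hamiltonian}\label{sec:Krein}

Denote by $T^\pm(z)$ the $2\times2$ matrices $(T_{jk}(z))_{j,k\in J_\pm}$.

\begin{thm}\label{thm:Krein}
  Let $\alpha,\beta\in(0,1)$, $\rho>0$ and $z\in\C\setminus[0,\infty)$.
  Then $T^\pm(z)$ is invertible and
  \begin{equation}
    (H^\pm-z)^{-1}=(H-z)^{-1}+\frac1{2\pi}\sum_{j,k\in J_\pm}
    \big(T^\pm(z)^{-1}\big)_{jk}\,
    \psi_{j,z}\,\langle\psi_{k,\bar z},\cdot\,\rangle .
    \label{eq:Krein}
  \end{equation}
\end{thm}

\begin{proof}
  If $T^\pm(z)y=0$ then, by (\ref{eq:data}),
  $\sum_{j\in J_\pm}y_j\psi_{j,z}$ satisfies (\ref{eq:BC}). It thus lies
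  in $\Ker(H^\pm-z)=\{0\}$, and so $y=0$.

  Let $f\in\DD$ and $\phi=(H-z)^{-1}f$. Then $\phi\in\FF$ and all
  $c_{v,\mu}(\phi)$ vanish. We claim that
  \begin{equation}
    \langle\psi_{k,\bar z},f\rangle=2\pi\,d_k(\phi),\qquad k\in J .
    \label{eq:Green}
  \end{equation}
  Write $\psi=\psi_{k,\bar z}$. The vector field
  $\phi\,\overline{\nabla\psi}-\overline\psi\,\nabla\phi$ is $C^\infty$ on
  $\Pi$, since the phase jumps cancel. Its divergence is $\overline\psi f$,
  and it is integrable near infinity by Lemma~\ref{lem:local}. So its flux
  through a suitable sequence of large circles tends to zero. The
  divergence theorem outside two disks of small radius $r$ and Parseval's
  identity give
  \[
    \langle\psi,f\rangle=2\pi r\sum_{v,\mu}
    \Big(\overline{\psi^{v,\mu}}\;\partial_r\phi^{v,\mu}
    -\phi^{v,\mu}\,\partial_r\overline{\psi^{v,\mu}}\Big).
  \]
  Here $\phi^{v,\mu}=d_{v,\mu}(\phi)I_{|\mu|}(\kappa r)$. By
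  (\ref{eq:modes}), $\overline{\psi^{v,\mu}}$ is a multiple of
  $I_{|\mu|}(\kappa r)$, with $K_{|\mu|}(\kappa r)$ added if $(v,\mu)=k$.
  Only this addition contributes, and the Wronskian in (\ref{eq:KI})
  yields (\ref{eq:Green}).

  For any $y\in\C^2$, the operator $X^*-z$ maps
  $\phi+\sum_{j\in J_\pm}y_j\psi_{j,z}$ to $f$. By (\ref{eq:data}) and
  (\ref{eq:Green}), this function satisfies (\ref{eq:BC}) exactly when
  \[
    \sum_{j\in J_\pm}T_{kj}(z)\,y_j
    =\frac1{2\pi}\langle\psi_{k,\bar z},f\rangle
    \quad\text{for }k\in J_\pm .
  \]
  With this $y$ it equals $(H^\pm-z)^{-1}f$. Hence (\ref{eq:Krein}) holds
  on $\DD$, and by continuity on $L^2$.
\end{proof}

Ref.~\citen{GS} uses the normalization $f_z^j=\kappa^{|\nu|}\psi_{j,z}$,
$j=(u,\nu)$. In terms of the Green functions $\GG_z^\pm$ of $H^\pm$ and
$\GG_z$ of $H$, formula (\ref{eq:Krein}) then becomes
\begin{gather*}
  \GG_z^\pm(x,x_0)=\GG_z(x,x_0)+\sum_{j,k\in J_\pm}
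  (M_z^{\pm,\mathrm{red}})^{j,k}\,f_z^j(x)\,\overline{f_{\bar z}^k(x_0)},\\
  M_z^{\pm,\mathrm{red}}=\frac1{2\pi}
  \begin{pmatrix}
    \kappa^{2|\nu|}\,\TT_{\nu,\nu}(\alpha,\beta;z)&
    -\kappa^{|\nu|+|\mu|}\,\sS_{\mu,\nu}(\alpha,\beta;z)\\[2pt]
    -\kappa^{|\nu|+|\mu|}\,\sS_{\nu,\mu}(\beta,\alpha;z)&
    \kappa^{2|\mu|}\,\TT_{\mu,\mu}(\beta,\alpha;z)
  \end{pmatrix}^{-1},
\end{gather*}
where $(\nu,\mu)=(\alpha-1,\beta-1)$ for $H^+$ and
$(\nu,\mu)=(\alpha,\beta)$ for $H^-$. These are the final formulae of
Geyler and \Stovicek.

\begin{rem*}
  The scalar products computed in Ref.~\citen{GS} were not needed, but
  they follow quickly. For $j=(u,\nu)$ and $k=(v,\mu)$ let
  $\widetilde T_{jk}(z)=\kappa^{|\nu|+|\mu|}T_{jk}(z)$ and
  $\ell_j=2^{|\nu|}\Gamma(1+|\nu|)\Phi_2^j$. By (\ref{eq:data}),
  $\ell_j(f_z^k)=-\widetilde T_{jk}(z)$, while $\Phi_1^j(f_z^k)$ does not
  depend on $z$. So for $w\in\C\setminus[0,\infty)$ the difference
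  $f_z^k-f_w^k$ lies in $\Dom H$ and equals $(z-w)(H-z)^{-1}f_w^k$. By
  continuity, (\ref{eq:Green}) gives
  $\langle f_{\bar z}^j,f\rangle=2\pi\ell_j((H-z)^{-1}f)$ for all
  $f\in L^2$. Therefore
  \[
    (z-w)\langle f_{\bar z}^j,f_w^k\rangle
    =2\pi\big(\widetilde T_{jk}(w)-\widetilde T_{jk}(z)\big).
  \]
\end{rem*}

\section{Concluding remarks}

The inverse matrices in (\ref{eq:Krein}) can themselves be written as
series. Index both $J_+$ and $J_-$ by the vortices, write $\psi_u^\pm$ for
the corresponding basis functions, and put
\[
  \Lambda=\operatorname{diag}\Big(\frac{\epsilon_a}{\gamma_a},
  \frac{\epsilon_b}{\gamma_b}\Big)
  =\frac2\pi\operatorname{diag}(\sin\pi\alpha,-\sin\pi\beta).
\]
The index shift in the proof of Proposition~\ref{prop:BC} shows that
$P_+\psi_u^+$ has the coefficients
$c_{v,\sigma_v}=-\epsilon_v\kappa T^+_{vu}$ and
$d_{v,\sigma_v}=\epsilon_v\kappa\gamma_v\delta_{uv}$, and that its other
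coefficients $c_{v,\mu}$ vanish. By Lemma~\ref{lem:local},
$P_+\psi_u^++\kappa\sum_v(\Lambda T^+)_{vu}\psi_v^-$ lies in $\Ker(H-z)$
and so is zero. Its coefficients $d_{v,\sigma_v}$ give
$T^-\Lambda T^+=\Lambda^{-1}$, that is,
\[
  T^\pm(z)^{-1}=\Lambda\,T^\mp(z)\,\Lambda .
\]
Relations of this kind between local coefficients are known from
Refs.~\citen{SMJ} and \citen{Bogomolny}. Here the relation says that the
series for one spin component supply the coefficients in Krein's formula
for the other.

As in Ref.~\citen{GS}, convergence rests on the inequality
$\ee^{-\rho\Re\kappa}<1$. The limit in which $z$ approaches the positive
half-axis is not treated here.

\end{document}
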